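\documentclass[10pt,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\ep}{\varepsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\rn}{\RR^N}
\newcommand{\Om}{\Omega}
\newcommand{\pa}{\partial}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\Lap}{\Delta^H_p}
\newcommand{\MC}{{\sf M}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sd}{\mathfrak{d}}
\numberwithin{equation}{section}

\begin{document}

\title[No symmetry without reflections]{No symmetry without reflections in overdetermined anisotropic elliptic systems}
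\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider Serrin's overdetermined problem for cooperative systems of Finsler $p$-Laplace equations. For the Euclidean Laplacian, Troy's theorem says that only balls carry positive solutions. We prove that, if the norm has no reflection symmetry, then every domain in an open and dense set of smooth bounded domains, of any topology, carries a positive solution of some smooth cooperative system with constant Dirichlet and Neumann data. The Gidas--Ni--Nirenberg theorem for cooperative systems fails in an equally strong way. For $p=2$ the condition on the norm is also necessary.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with how much an overdetermined elliptic problem can say about the shape of a domain in an anisotropic medium. The symmetry theorems of the Euclidean theory rest on reflections, which a general norm does not have. We ask whether this is only a limitation of the proofs, or whether the theorems themselves depend on reflections.

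Serrin \cite{Se} proved that a smooth bounded domain is a ball if it carries a positive solution of $-\Delta u=f(u)$ with zero Dirichlet and constant Neumann data. Gidas, Ni and Nirenberg \cite{GNN} showed that positive solutions of the Dirichlet problem in a ball are radial. Both proofs use the method of moving planes, which needs only reflections and the maximum principle. Accordingly, Troy \cite{Tr} extended both theorems to all \emph{cooperative} systems
\[
-\Delta u_i=f_i(u_1,\dots,u_m),\qquad \frac{\pa f_i}{\pa u_j}\ge 0\quad\text{for } j\ne i,
\]
with any number of equations (see also \cite{MN}).

In an anisotropic medium described by a norm $H$, the Laplacian is replaced by the Finsler $p$-Laplacian
\[
\Lap u=\diver\big(H^{p-1}(Du)\nabla H(Du)\big),\qquad p>1,
\]
and balls are replaced by Wulff shapes, that is, balls of the dual norm $H_0$. Here symmetry has been obtained by integral methods, in the tradition of Weinberger \cite{We}. Serrin's problem for $-\Lap u=1$ characterizes the Wulff shape. This is due to Cianchi and Salani \cite{CS} and Wang and Xia \cite{WX} for $p=2$, and to Bianchini and Ciraolo \cite{BC} for every $p>1$; see \cite{FZ} for rough domains. Wulff symmetry is also known for the critical equation \cite{CFR}, for classes of nonlinearities which can be reached by isoperimetric arguments \cite{DPV}, and for the doubly critical equation \cite{DC}. These results suggest that the Euclidean theorems survive in the anisotropic setting, and that only new proofs are needed.

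We show that, in the generality of Troy's theorem, the opposite is true. Let $N\ge2$ and let
\[
\cI=\big\{H \text{ norm on }\rn:\ H\in C^\infty(\rn\setminus\{0\}),\ \nabla^2(H^2)>0 \text{ in } \rn\setminus\{0\}\big\}.
\]
A \emph{reflection} of $H$ is a linear involution $R$, whose fixed points form a hyperplane, such that $H\circ R=H$. Norms without reflections are open and dense in $\cI$ (see Subsection \ref{ss_norms}). A map $f\in C^\infty([0,\infty)^m;\RR^m)$ is \emph{cooperative} if $\pa_jf_i\ge0$ for $j\neq i$. We consider weak solutions $u\in C^1(\overline\Om;\RR^m)$ of
\begin{equation}\label{sys}
\begin{cases}
-\Lap u_i=f_i(u_1,\dots,u_m) & \text{in }\Om,\\
u_i>0 & \text{in }\Om,\\
u_i=0 & \text{on }\pa\Om,
\end{cases}
\qquad i=1,\dots,m,
\end{equation}
together with the overdetermining condition
\begin{equation}\label{neu}
H(Du_i)=1\quad\text{on }\pa\Om,\qquad i=1,\dots,m.
\end{equation}
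Our main result is that a generic domain is a solution.

\begin{theorem}\label{thm_serrin}
Let $p>1$ and let $H\in\cI$ have no reflections. There is a set $\cO$ of smooth bounded domains, open and dense in the $C^\infty$ topology, with the following property. For every $\Om\in\cO$ there exist $m$ and a cooperative $f$ such that \eqref{sys}--\eqref{neu} has a solution.
\end{theorem}

The set $\cO$ is explicit and does not depend on $p$; see \eqref{def_O}. Its elements need not be close to a Wulff shape, or convex, or simply connected, and their boundary may be disconnected. Since $H$ may be arbitrarily close to the Euclidean norm, an arbitrarily small anisotropy takes us from a problem solved only by balls to a problem solved by a generic domain.

Our second result concerns the Dirichlet problem. It holds in every smooth domain, and it says that one component of the solution can be prescribed almost at will.

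\begin{theorem}\label{thm_gnn}
Let $p>1$, let $H\in\cI$ have no reflections, let $\Om$ be a smooth bounded domain and let $E\subset\Om$ be compact. Let $F\in C^\infty(\overline\Om)$ be any positive function, and let $\phi$ solve $-\Lap\phi=F$ in $\Om$, $\phi=0$ on $\pa\Om$. Then there exist $m$, a cooperative $f$ and a solution $u$ of \eqref{sys} such that $u_1-\phi$ is constant on $E$.
\end{theorem}

In particular, solutions in a Wulff shape need not be functions of $H_0$. For $p=2$ the assumption on the norm in Theorem \ref{thm_serrin} is necessary, as the classical argument shows.

\begin{theorem}\label{thm_planes}
Let $p=2$ and let $H\in\cI$ have a reflection. If \eqref{sys}--\eqref{neu} has a solution in a smooth bounded domain $\Om$ for some cooperative $f$, then $\Om$ is invariant under an affine reflection.
\end{theorem}

Thus for the Finsler Laplacian there is a dichotomy. Either moving planes can be used in some direction, or no nonempty open set of domains is excluded by Serrin's problem for cooperative systems. We stress that $m$ and $f$ depend on the domain, that $m$ is large, and that $f$ is not required to be a gradient. Our results say nothing about a single equation or about a given system.

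\subsection{Framework of the proofs}\label{ss_frame}
We construct the functions $u_i$ first and the nonlinearity afterwards. Cooperativity requires that
\[
-\Lap u_i(x)\le-\Lap u_i(x')\qquad\text{whenever}\quad u_i(x)=u_i(x')\ \text{ and }\ u(x)\le u(x').
\]
A strict form of this condition is sufficient (Lemma \ref{lem_ext}). In particular there is no restriction on a region where no two values of $u$ are ordered. This last principle is familiar from Smale's construction of competitive systems of ODEs with arbitrary dynamics \cite{Sm}. The difficulty is that ordered values cannot be avoided, because all the components vanish on $\pa\Om$. We proceed as follows.

\begin{itemize}
\item[\emph{Step 1.}] Given any point $a$ of a domain, we build a \emph{cluster}: a solution of a cooperative system whose components peak at points surrounding $a$ (Proposition \ref{prop_cluster}). The coupling must hold the peaks in place against the repulsion of the boundary. This is the only step where the absence of reflections is used. It relies on a characterization of reflection symmetry (Lemma \ref{lem_refl}) and on Hilbert's spectral form of the Brunn--Minkowski theorem.
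\item[\emph{Step 2.}] In a collar of $\pa\Om$ we build a solution of a cooperative system which has constant Cauchy data and separates points (Proposition \ref{prop_collar}).
\item[\emph{Step 3.}] We glue the two constructions. Near the boundary, the collar solution allows us to bend the clusters until they satisfy \eqref{neu}. In the interior, finitely many clusters remove all order relations, and this allows us to continue the collar solution as we like.
\end{itemize}

\subsection*{Organization of the paper}
Section \ref{sec_misc} fixes the notation and collects known facts. Section \ref{sec_prel} contains the criterion for cooperativity and the lemma on reflections. Step 1 is carried out in Section \ref{sec_step1}, and Theorems \ref{thm_serrin} and \ref{thm_gnn} are proved in Section \ref{sec_step23}. Appendix \ref{app_gen} shows that $\cO$ is open and dense, and Appendix \ref{app_planes} contains the proof of Theorem \ref{thm_planes}.

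\section{Miscellanea}\label{sec_misc}

\subsection{Notation}
Smooth means $C^\infty$, and domains are connected. Two domains are $C^\infty$ close if the boundary of one is a $C^\infty$ small normal graph over the boundary of the other. We write $D$ for derivatives in the space variable $x$ and $\nabla$ for derivatives in the dual variable $\xi$. Inequalities between vectors are meant componentwise.

\subsection{Norms of $\rn$}\label{ss_norms}
Let $H\in\cI$. Then $H_0\in\cI$. We set $B_H=\{H<1\}$, $S=\pa B_H$ and $B_{H_0}(a,\rho)=\{H_0(x-a)<\rho\}$. For $x\ne0$ we write
\[
r=H_0(x),\qquad \theta=x/r,\qquad \xi(x)=DH_0(x).
\]
The map $\theta\mapsto\xi$ is a diffeomorphism from $\{H_0=1\}$ onto $S$, with $\nabla H(\xi)=\theta$ and $\langle\xi;\theta\rangle=1$ (see \cite[Section 2]{BC}). We use it to identify functions on $S$ with $0$-homogeneous functions of $x$. We denote by $\mu$ the measure on $S$ such that $dx=r^{N-1}dr\,d\mu$.

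The norms without reflections form an open subset of $\cI$, because the reflections of a convergent sequence of norms are bounded, and their limits are reflections. To see that they are dense, take a real analytic $H\in\cI$, and lines $l_1,\dots,l_k$ through $0$ whose union is invariant under no linear reflection. For small $\ep>0$, the function $H(\xi)+\ep|\xi|\sum_j\exp(-|\xi|^2/\operatorname{dist}(\xi,l_j)^2)$ belongs to $\cI$ and fails to be analytic exactly on these lines. Hence it has no reflections.

\subsection{The set $\cO$}
Let $\nu$ be the inner unit normal to $\pa\Om$. The anisotropic mean curvature of $\pa\Om$ and the associated elliptic operator on $\pa\Om$ are
\[
\MC=-\diver_{\pa\Om}\big(\nabla H(\nu)\big),\qquad
\Lambda z=\frac1{H(\nu)}\diver_{\pa\Om}\big(H(\nu)^2\,\nabla^2H(\nu)Dz\big).
\]
We define $\cO$ as the set of smooth bounded domains such that
\begin{equation}\label{def_O}
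I=(\MC,\Lambda\MC,\dots,\Lambda^{2N-2}\MC):\pa\Om\to\RR^{2N-1}\quad\text{is an embedding.}
\end{equation}

\subsection{Finsler $p$-Laplacian}
We use the comparison principle \cite[Section 2]{BC} and the $C^{1,\alpha}$ estimates \cite{Li,To} for $\Lap$. By Schauder theory \cite{GT}, solutions with smooth data are smooth, up to the boundary, wherever their gradient does not vanish. The function
\[
\Gamma(r)=\int_1^r\varrho^{-\frac{N-1}{p-1}}\,d\varrho
\]
satisfies $\Lap\Gamma(H_0)=0$ in $\rn\setminus\{0\}$. Used as a barrier, it shows that a nonconstant $C^1(\overline\Om)$ supersolution vanishing on $\pa\Om$ is positive in $\Om$ and has nonzero gradient on $\pa\Om$.

The linearization of $\Lap$ at a function $b$ with $Db\ne0$ is
\begin{equation}\label{lin}
\cL_bz=\diver\Big(\big[(p-1)H^{p-2}\,\nabla H\otimes\nabla H+H^{p-1}\nabla^2H\big](Db)\,Dz\Big).
\end{equation}
Since $\nabla^2H(Db)Db=0$, the second term differentiates $z$ only along the level sets of $b$.

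\subsection{Hilbert's operator}
For $\psi\in C^\infty(S)$ let $L\psi=r^2\diver\big(\nabla^2H(\xi(x))D\psi\big)$. This is an elliptic operator on $S$, symmetric in $L^2(\mu)$. If $S$ is parametrized by $n=\xi/|\xi|$, its Dirichlet form is $\int H(n)\langle(\nabla^2H(n)|_{n^\perp})^{-1}\nabla\psi;\nabla\psi\rangle\,d\mu$, and $\mu$ is $N$ times the cone volume measure of the Wulff shape. So $L/(N-1)$ is the Hilbert--Brunn--Minkowski operator of the Wulff shape, and the following classical result applies (see \cite[Section 5]{KM}).

\begin{theorem}[Hilbert]\label{thm_hilbert}
The kernel of $L+N-1$ consists of the restrictions to $S$ of the linear functions of $\xi$. Consequently, $(L+N-1)\chi=\Theta$ has a smooth solution whenever $\Theta\in C^\infty(S)$ and $\int_S\Theta\,\xi\,d\mu=0$.
\end{theorem}

Let $U=U(r)$ satisfy $U'<0$ and $-\Lap U=r^{1-N}(r^{N-1}|U'|^{p-1})'=f_0(U)$. By \eqref{lin},
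\[
\cL_Uz=(p-1)r^{1-N}\big(r^{N-1}|U'|^{p-2}z_r\big)_r+r^{-2}|U'|^{p-2}Lz .
\]
Differentiating the equation of $U$ gives $(\cL_U+f_0'(U))|U'|=(N-1)r^{-2}|U'|^{p-1}$. Hence, with $W=r^{N-1}|U'|^p$, every smooth $\psi=\psi(r,\xi)$ satisfies
\begin{equation}\label{sep}
\big(\cL_U+f_0'(U)\big)(|U'|\psi)=|U'|^{p-1}\Big[\frac{p-1}{W}(W\psi_r)_r+\frac1{r^2}(L+N-1)\psi\Big].
\end{equation}

\section{Preliminary results}\label{sec_prel}

\subsection{Recognizing solutions of cooperative systems}

\begin{defn}\label{def_adm}
Let $K\subset\rn$ be compact, and let $t$, $w=(w_1,\dots,w_k)$ and $Q$ be smooth near $K$. The triple $(t,w,Q)$ is \emph{admissible on $K$} if
\begin{itemize}
\item[(a)] $Q(x)<Q(x')$ whenever $x\ne x'$ are in $K$, $t(x)=t(x')$ and $w(x)\le w(x')$;
\item[(b)] $DQ(x)e>0$ whenever $x\in K$, $e\in\rn\setminus\{0\}$, $Dt(x)e=0$ and $Dw(x)e\ge0$.
\end{itemize}
\end{defn}

\begin{lemma}\label{lem_ext}
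Let $(t,w,Q)$ be admissible on $K$.
\begin{itemize}
\item[(i)] All smooth triples sufficiently $C^1$ close to $(t,w,Q)$ near $K$ are admissible on a fixed neighbourhood of $K$.
\item[(ii)] There is $q\in C^\infty(\RR^{1+k})$, nondecreasing in its last $k$ variables, such that $Q=q(t,w)$ on $K$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Otherwise there are triples converging to $(t,w,Q)$ which violate (a) or (b) at points converging to $K$. A violation of (b) passes to the limit. A violation of (a) at $x_n,x_n'$ gives a violation of (a) if the limit points are distinct, and of (b), with $e=\lim (x_n'-x_n)/|x_n'-x_n|$, if they coincide.

(ii) Exchanging $x$ with $x'$, and $e$ with $-e$, we see that $\Phi=(t,w)$ is injective and immersive on $K$. So it embeds a neighbourhood of $K$, and it has a smooth left inverse $\pi$ defined near $\Phi(K)$. Condition (b) still holds for $Q-\ep\sum_jw_j$ if $\ep$ is small. By Farkas' lemma, at each point of $K$ we can therefore write
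\[
DQ=\lambda_0Dt+\sum_{j\ge1}\lambda_jDw_j,\qquad\lambda_1,\dots,\lambda_k>0 .
\]
As $D\Phi$ is injective, $\lambda=(\lambda_0,\dots,\lambda_k)$ can be chosen smooth locally, and then near $K$ by a partition of unity. The function
\[
\tilde q(s)=Q(\pi(s))+\big\langle\lambda(\pi(s));s-\Phi(\pi(s))\big\rangle
\]
is smooth near $\Phi(K)$, satisfies $\tilde q\circ\Phi=Q$, and has gradient $\lambda(x)$ at $\Phi(x)$.

Let $K_\ep$ be the closed $\ep$-neighbourhood of $\Phi(K)$, and set
\[
q_\ep(s)=\tilde q(s)-\ep\sum_{j\ge1}s_j,\qquad d(s)=|s_0|+\sum_{j\ge1}\max\{s_j,0\}.
\]
We claim that, for some small $\ep>0$,
\begin{equation}\label{onesided}
q_\ep(s)-q_\ep(s')\le\ep^{-1}d(s-s')\qquad\text{for all }s,s'\in K_\ep .
\end{equation}
If not, there are violating pairs for a sequence $\ep\to0$, converging to $\Phi(x),\Phi(x')$ with $x,x'\in K$. If $x\ne x'$, then $d(\Phi(x)-\Phi(x'))=0$ and $Q(x)\ge Q(x')$, against (a). If $x=x'$, a limit $\varsigma$ of $(s-s')/|s-s'|$ satisfies $d(\varsigma)=0$ and $\langle\lambda(x);\varsigma\rangle\ge0$, against $\lambda_1,\dots,\lambda_k>0$.

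Since $d$ is subadditive, \eqref{onesided} shows that the McShane-type extension
\[
\hat q(s)=\ep\sum_{j\ge1}s_j+\min_{s'\in K_\ep}\big(q_\ep(s')+\ep^{-1}d(s-s')\big)
\]
is Lipschitz, equals $\tilde q$ on $K_\ep$, and satisfies $\pa_j\hat q\ge\ep$ for $j\ge1$. Let $\zeta$ be a cutoff supported in the interior of $K_\ep$ and equal to $1$ on $\Phi(K)$, and let $\bar q$ be a mollification of $\hat q$. Then $q=\zeta\hat q+(1-\zeta)\bar q$ is smooth, and $\pa_jq\ge\ep-|\pa_j\zeta||\hat q-\bar q|\ge0$ for $j\geq 1$ if the mollification is fine enough.
\end{proof}

Let $u=(u_1,\dots,u_m)$ be a family of nonnegative functions in $C^1(\overline\Om)$. We say that $u_i$ is \emph{driven at the level} $\lambda$ if there are an open interval $J\ni\lambda$ and a smooth function $q$ on $[0,\infty)^m$, nondecreasing in all variables except possibly the $i$-th, such that $-\Lap u_i=q(u)$ in $\Om\cap\{u_i\in J\}$. This property persists when the family is enlarged.

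\begin{lemma}\label{lem_levels}
If each $u_i$ is driven at every level in $u_i(\overline\Om)$, then $-\Lap u_i=f_i(u)$ in $\Om$ for a cooperative $f$.
\end{lemma}

\begin{proof}
Cover $u_i(\overline\Om)$ by finitely many intervals $J_\alpha$ as above, take a subordinate partition of unity $\zeta_\alpha$, and set $f_i(s)=\sum_\alpha\zeta_\alpha(s_i)q_\alpha(s)$.
\end{proof}

\subsection{Norms without reflections}
If $H$ is Euclidean and $\Theta$ is increasing in the direction $y$, then $\int_S\Theta\,\langle\xi;y\rangle\,d\mu>0$. The next lemma shows that an obstruction of this kind can only come from a reflection.

\begin{lemma}\label{lem_refl}
Let $H\in\cI$ have no reflections. For every unit vector $y$ there is $\Theta\in C^\infty(\rn)$ such that
\[
\langle\nabla\Theta;y\rangle>0\ \text{ in }\overline{B_H}\qquad\text{and}\qquad\int_S\Theta\,\xi\,d\mu=0 .
\]
\end{lemma}

\begin{proof}
As $\Theta$ ranges over the functions with the first property, the vectors $\int_S\Theta\,\xi\,d\mu$ fill a convex set. This set is open, because we may add small linear functions to $\Theta$. Assume that it does not contain $0$. Then there is a linear function $\ell\ne0$ with $\int_S\Theta\,\ell\,d\mu>0$ for all such $\Theta$. We may add to $\Theta$ any smooth $\varphi$ which is constant in the direction $y$, so
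\begin{equation}\label{push}
\int_S\varphi\,\ell\,d\mu=0\qquad\text{for every such }\varphi .
\end{equation}
The measure $\mu$ has a positive continuous density. Hence, at the two ends of each chord of $B_H$ parallel to $y$, the values of $\ell$ have opposite signs or both vanish. This forces $\ell(y)\ne0$, and then each of these chords crosses $\{\ell=0\}$ in its interior.

Choose linear coordinates $\xi=(\xi_1,\xi')$ in which $\ell=\xi_1$ and $y$ is parallel to $(1,0)$; this multiplies $\mu$ by a constant. With $G=\{\xi':H(0,\xi')<1\}$ we have
\[
B_H=\{\xi'\in G,\ -a_-(\xi')<\xi_1<a_+(\xi')\},
\]
where $a_\pm$ are smooth and positive in $G$, tend to $0$ at $\pa G$, and satisfy $\nabla^2a_\pm<0$. On the two graphs,
\[
\theta=\frac{(\pm1,-\nabla a_\pm)}{a_\pm-\langle\xi';\nabla a_\pm\rangle},\qquad\text{so that}\qquad
d\mu=\frac{\det(-\nabla^2a_\pm)}{(a_\pm-\langle\xi';\nabla a_\pm\rangle)^N}\,d\xi' .
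\]
Thus \eqref{push} says that
\[
\mathcal{M}[a_+]=\mathcal{M}[a_-]\quad\text{in }G,\qquad\text{where}\quad
\mathcal{M}[a]=\frac{a\,\det(-\nabla^2a)}{(a-\langle\xi';\nabla a\rangle)^N}.
\]
The operator $\mathcal M$ is elliptic. Since $\xi'\in\RR^{N-1}$, it also satisfies $\mathcal M[ca]=\mathcal M[a]$ for $c>0$.

The lines parallel to $y$ through $\{0\}\times\pa G$ do not meet $B_H$. So $H_{\xi_1}(0,\xi')=0$ on $\pa G$ and, by homogeneity, for all $\xi'\ne0$. Moreover $H_{\xi_1\xi_1}(0,\xi')>0$. By Taylor's formula,
\[
1-H(0,\xi')=\tfrac12\,a_\pm^2\big(H_{\xi_1\xi_1}(0,\xi')+o(1)\big)\qquad\text{as }\xi'\to\pa G,
\]
and hence $a_+/a_-\to1$ at $\pa G$. If $c=\sup_Ga_+/a_->1$, then $ca_--a_+$ is nonnegative, vanishes at an interior point, and solves a linear elliptic equation with continuous coefficients. By the strong maximum principle it vanishes identically, which contradicts the boundary limit. So $a_+\le a_-$, and likewise $a_-\le a_+$. Therefore $(\xi_1,\xi')\mapsto(-\xi_1,\xi')$ is a reflection of $H$, a contradiction.
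\end{proof}

\section{Step 1 - Clusters}\label{sec_step1}

In this section $H\in\cI$ has no reflections. Our goal is the following result.

\begin{prop}\label{prop_cluster}
Let $\Om$ be a smooth bounded domain, $a\in\Om$ and $\delta>0$. There are vectors $h_1,\dots,h_k$ with $0<|h_i|<\delta$, and functions $v_i\in C^1(\overline\Om+h_i)$, with the following properties.
\begin{itemize}
\item[(i)] $v_i>0$ in $\Om+h_i$ and $v_i=0$ on $\pa\Om+h_i$. Near $\pa\Om+h_i$, $v_i$ is smooth and $Dv_i\ne0$.
\item[(ii)] There are smooth functions $f_0$, $\omega\ge0$ and $q_i$, with $q_i$ nondecreasing in all variables except possibly the $i$-th, such that
\[
-\Lap v_i=f_0(v_i)+\omega(v_i)\,q_i(v_1,\dots,v_k)\qquad\text{in }\Om+h_i .
\]
The sets $\{v_i\in\operatorname{supp}\omega\}$ are compact subsets of $\bigcap_j(\Om+h_j)$.
\item[(iii)] There are $\rho_0>\max_iH_0(h_i)$ and a smooth function $U_0$ on $(0,\rho_0]$, with $U_0'<0$, such that $v_i=U_0(H_0(x-a-h_i))$ in $B_{H_0}(a+h_i,\rho_0)$ and $v_i\le U_0(\rho_0)$ elsewhere, with $U_0(\rho_0)>0$. The vectors $DH_0(h_i)$ are not contained in a closed half-space bounded by a hyperplane through $0$.
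\end{itemize}
\end{prop}

\subsection{Two auxiliary lemmas}
We call \emph{secant} a functional $\sd$ on $C^1(S)$ of one of two types: the difference quotient $\sd\psi=(\psi(\xi)-\psi(\xi'))/|\xi-\xi'|$ between two points of $S$, or the derivative at a point of $S$ along a unit tangent vector. Its \emph{direction} is $(\xi-\xi')/|\xi-\xi'|$ or that tangent vector.

\begin{lemma}\label{lem_ang}
There are constants $C,\kappa_0>0$, unit vectors $y_1,\dots,y_k$ and functions $\chi_1,\dots,\chi_k\in C^\infty(S)$ with the following properties. Set $\ell_i=\langle\xi;y_i\rangle$ and $\Theta_i=(L+N-1)\chi_i$. For every secant $\sd$ we have $|\sd\chi_i|\le C$. If $0\le\kappa\le\kappa_0$ and
\begin{equation}\label{maxi}
\sd(\ell_j+\kappa\chi_j)\le\sd(\ell_i+\kappa\chi_i)\qquad\text{for all }j,
\end{equation}
then $\frac12\le\sd\ell_i\le1$ and $\sd\Theta_i\ge1$. The convex hull of the vectors $DH_0(y_i)$ contains $0$ in its interior.
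\end{lemma}

\begin{proof}
By Lemma \ref{lem_refl} and compactness, there are $\delta_0\in(0,1)$ and a finite list of functions $\Theta$, each with $\int_S\Theta\,\xi\,d\mu=0$, with this property: for each unit vector $y$, one of them satisfies $\langle\nabla\Theta;e\rangle\ge1$ in $\overline{B_H}$ for all unit vectors $e$ with $|e-y|\le\delta_0$. For each $\Theta$ in the list, solve $(L+N-1)\chi=\Theta$ by Theorem \ref{thm_hilbert}. Let $C$ bound all secants of these finitely many $\chi$.

Choose a $(\delta_0/2)$-net $y_1,\dots,y_k$ of the unit sphere, fine enough for the last assertion to hold. Let $\Theta_i,\chi_i$ be the functions corresponding to $y_i$, and let $\kappa_0=\delta_0^2/(8C)$. If $\sd$ has direction $e$, then $\sd\ell_j=\langle y_j;e\rangle$, and \eqref{maxi} gives
\[
\langle y_i;e\rangle\ge1-\delta_0^2/8-2C\kappa_0\ge1-\delta_0^2/2 .
\]
So $\sd\ell_i\ge\frac12$ and $|e-y_i|\le\delta_0$. As $\overline{B_H}$ is convex, $\sd\Theta_i\ge1$.
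\end{proof}

\begin{lemma}\label{lem_outer}
Let $\Om_\rho=(\Om-a)/\rho$. Along a sequence $\rho\to0$ there are solutions $z_\rho$ of $\Lap z_\rho=0$ in $\Om_\rho\cap\{r>1\}$, equal to $0$ on $\{r=1\}$ and to a positive constant on $\pa\Om_\rho$, such that $z_\rho\to\Gamma(r)$ in $C^3_{\rm loc}(\{r>1\})$.
\end{lemma}

\begin{proof}
Let $B_{H_0}(a,R_1)\subset\Om\subset B_{H_0}(a,R_2)$, and take $\Gamma(R_2/\rho)$ as boundary value. By comparison,
\[
\Gamma(r)\le z_\rho\le\frac{\Gamma(R_2/\rho)}{\Gamma(R_1/\rho)}\,\Gamma(r).
\]
The quotient is bounded as $\rho\to0$, so a sequence $z_\rho$ converges in $C^{1,\alpha}_{\rm loc}$ to a solution $z$. If $p\le N$ the quotient tends to $1$, and $z=\Gamma$.

If $p>N$ we use a scaling argument as in \cite{KV}. Let $c=\limsup_{x\to\infty}z/\Gamma\in[1,\infty)$. By comparison $z\le c\Gamma$. Take $x_n\to\infty$ realizing $c$, and let $r_n=H_0(x_n)$. A subsequence of $z(r_nx)/\Gamma(r_n)$ converges in $\rn\setminus\{0\}$ to a solution which touches $c\,r^{(p-N)/(p-1)}$ from below. The latter has no critical points, so the two coincide by the strong maximum principle. Thus $z/\Gamma\to c$ uniformly on $\{r=r_n\}$, and comparison gives $z=c\Gamma$. We then divide $z_\rho$ by $c$.

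In both cases the limit has no critical points, and Schauder estimates give the convergence in $C^3_{\rm loc}$.
\end{proof}

\subsection{Proof of Proposition \ref{prop_cluster}}
We work in $\Om_\rho$, where $a$ is the origin.

\smallskip
\noindent\emph{The radial profile.}
Fix a smooth function $\beta_0\ge1$ on $\RR$, equal to $1$ outside $(0,1)$, such that $\beta_0''>0$ on $(0,\frac14]\cup[\frac34,1)$ and $\beta_0(\tau)=\beta_0(1-\tau)=1+e^{-1/\tau}$ for small $\tau>0$. Let $\gamma_0$ be $\kappa$ times a fixed cutoff which is supported in $[\frac18,\frac78]$ and equals $1$ on $[\frac14,\frac34]$. Choose first $\kappa\in(0,\kappa_0]$ and then $T>0$ so that
\begin{equation}\label{param}
C|\gamma_0''|<\tfrac12\beta_0''\ \text{ on }(0,\tfrac14]\cup[\tfrac34,1),\qquad (p-1)\max|\beta_0''|<\kappa T^2 .
\end{equation}
For a smooth function $U$ on $(0,\infty)$ with $U'<0$, set $W=r^{N-1}|U'|^p$ and $\tau(r)=T^{-1}\int_1^rd\varrho/W(\varrho)$. We choose $U$ so that
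\begin{itemize}
\item $U=-r^{p/(p-1)}$ near $r=0$;
\item $W=r$ for $1\le r\le e^{7T/8}$, that is, for $0\le\tau\le\frac78$;
\item $U=c_1-c_2\Gamma$ for $r\ge r_1$, where $c_2>0$ and $\frac78<\tau(r_1)<1$.
\end{itemize}
Then $-\Lap U=f_0(U)$ in $\rn$, where $f_0$ is smooth, constant near $U(0)$, and zero on $(-\infty,U(r_1)]$. Since $\tau(r)\to\infty$, there is $r_3$ with $\tau(r_3)=1$. Fix $r_2\in(r_1,r_3)$ and set
\[
\cA=\{1\le r\le r_3\},\qquad J=(U(r_3),U(1)).
\]
Define smooth functions $\beta,\gamma$ on $\RR$ by $\beta(U(r))=\beta_0(\tau(r))$ and $\gamma(U(r))=\gamma_0(\tau(r))$ on $J$, and by $\beta=1$, $\gamma=0$ outside $J$. Near the ends of $J$ we have $\beta''>0$ in $J$, and $\beta'/\beta''$ extends smoothly across the ends, where it vanishes. This follows from $\beta_0'/\beta_0''=\tau^2/(1-2\tau)$ for small $\tau>0$, and from the similar formula near $\tau=1$. Fix a smooth $\omega\ge0$ which is positive exactly on $J$ and equals $\beta''$ near its ends.

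\smallskip
\noindent\emph{The components.}
Let $\zeta(r)$ be smooth, with $\zeta=0$ for $r\le r_1$ and $\zeta=1$ for $r\ge r_2$. In $\overline{\Om_\rho}$ set
\[
b=U-c_2\,\zeta\,(z_\rho-\Gamma).
\]
Given a small $\ep>0$, by Lemma \ref{lem_outer} we choose $\rho<1$ so that $\|b-U\|_{C^3}\le\ep^2$ on $\{\frac14\le r\le3r_3\}$. By the maximum principle, $b\le\max_{\{r=R\}}b$ on $\{r\ge R\}$ whenever $r_2\le R\le3r_3$. It follows that $-\Lap b=f_0(b)$ outside $\{r_1\le r\le r_2\}$, and that $\{b\in\overline J\}$ lies in a small neighbourhood of $\cA$.

On $\{\frac12\le r\le2r_3\}$ we define $u_i$ by the implicit function theorem, through
\begin{equation}\label{ansatz}
u_i(x)=b\Big(x-\ep\,\beta(u_i(x))\,y_i-\ep\,\gamma(u_i(x))\,\chi_i(x)\,\theta\Big).
\end{equation}
Near the boundary of this annulus $u_i(x)=b(x-\ep y_i)$, and we extend $u_i$ to $\overline{\Om_\rho}+\ep y_i$ by this formula. On the annulus we have, in $C^3$,
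\begin{equation}\label{expand}
u_i=U+\ep|U'|\psi_i+O(\ep^2),\qquad\psi_i=\beta_0(\tau)\ell_i+\gamma_0(\tau)\chi_i .
\end{equation}
As $\ep\to0$, the set $\{u_i\in\overline J\}$ converges to $\cA$. Outside this set, $-\Lap u_i=f_0(u_i)$.

\smallskip
\noindent\emph{The equation.}
We claim that, in a fixed neighbourhood of $\cA$,
\begin{equation}\label{eqQ}
-\Lap u_i=f_0(u_i)+\ep\,\omega(u_i)\,Q_i,
\end{equation}
where $Q_i$ is smooth and converges in $C^1$, as $\ep\to0$, to a smooth function $Q_i^0$.

On compact subsets of the interior of $\cA$, $\omega(U)$ is bounded away from zero. There the claim follows from \eqref{expand} and \eqref{sep}, with
\begin{equation}\label{Q0}
Q_i^0=-\frac{|U'|^{p-1}}{r^2\,\omega(U)}\Big[\frac{(p-1)r^2}{T^2W^2}\big(\beta_0''\,\ell_i+\gamma_0''\,\chi_i\big)+\gamma_0\,\Theta_i\Big].
\end{equation}
Near $\pa\cA$ we have $\gamma(u_i)=0$. Put $X=x-\ep\beta(u_i)y_i$ and $P=Db(X)$. Then \eqref{ansatz} gives $Du_i=\lambda P$, with $\lambda=(1+\ep\beta'(u_i)\langle P;y_i\rangle)^{-1}$. We differentiate once more and use $-\Lap b(X)=f_0(u_i(x))$ to find
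\[
-\Lap u_i=f_0(u_i)+\ep\beta''(u_i)\,(p-1)\lambda^{p+1}H^p(P)\langle P;y_i\rangle+\ep\beta'(u_i)\,G_i\big(\ep\beta'(u_i),P,D^2b(X)\big),
\]
where $G_i$ is smooth. Since $\omega=\beta''$ here and $\beta'/\beta''$ is smooth, the claim holds near $\pa\cA$ too, and
\begin{equation}\label{Q0bd}
Q_i^0=-(p-1)|U'|^{p+1}\ell_i\qquad\text{on }\pa\cA .
\end{equation}

\smallskip
\noindent\emph{Cooperativity.}
Fix $i$. By \eqref{expand}, the triple $\big(u_i,\,((u_j-u_i)/\ep)_{j\ne i},\,Q_i\big)$ converges in $C^1$ near $\cA$ to
\[
\big(U,\ (|U'|(\psi_j-\psi_i))_{j\ne i},\ Q_i^0\big).
\]
We check that the limit is admissible on $\cA$. On a level set $\{r=\text{const}\}$, conditions (a) and (b) together say that $\sd Q_i^0<0$ for every secant $\sd$ such that $\sd\psi_j\le\sd\psi_i$ for all $j$. Since $0\le\gamma_0/\beta_0\le\kappa_0$, Lemma \ref{lem_ang} gives $\frac12\le\sd\ell_i\le1$ and $\sd\Theta_i\ge1$ for such a secant. There are three cases.
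\begin{itemize}
\item If $\tau\in\{0,1\}$, then $\sd Q_i^0<0$ by \eqref{Q0bd}.
\item If $\tau\in(0,\frac14]\cup[\frac34,1)$, then $\sd(\beta_0''\ell_i+\gamma_0''\chi_i)\ge\frac12\beta_0''-C|\gamma_0''|>0$ and $\gamma_0\,\sd\Theta_i\ge0$.
\item If $\tau\in[\frac14,\frac34]$, then $W=r$, $\gamma_0=\kappa$ and $\gamma_0''=0$. So $\sd$ of the bracket in \eqref{Q0} is at least $\kappa-(p-1)T^{-2}|\beta_0''|$, which is positive by \eqref{param}.
\end{itemize}
Hence $\sd Q^0_i<0$ in all cases. By Lemma \ref{lem_ext}, for small $\ep$ we have $Q_i=q_i(u_1,\dots,u_k)$ on $\{u_i\in\overline J\}$, with $q_i$ smooth and nondecreasing in $u_j$ for $j\ne i$.

Finally, fix such an $\ep<\delta$ and set
\[
h_i=\rho\ep y_i,\qquad v_i(x)=u_i\big((x-a)/\rho\big)-b|_{\pa\Om_\rho}.
\]
Property (i) follows from the strong maximum principle and Hopf's lemma for $z_\rho$. Property (ii) is \eqref{eqQ}, after rescaling. Property (iii) holds with $\rho_0=\rho/4$, because $u_i=U(H_0(x-\ep y_i))$ wherever $u_i\ge U(1/4)$. \qed

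\section{Steps 2 and 3 - Proof of the main theorems}\label{sec_step23}

\subsection{The solution in a collar}
In this subsection $H$ is any norm in $\cI$. A \emph{collar} is a neighbourhood of $\pa\Om$ in $\overline\Om$ with smooth coordinates $(t,\sigma)\in[0,\delta]\times\pa\Om$, in which $\pa\Om=\{t=0\}$.

\begin{prop}\label{prop_collar}
Let $\Om$ be a smooth bounded domain. There are a collar, a smooth map $w=(w_1,\dots,w_n)$ on it with $w_1=t$, and a cooperative map $g$, such that
\begin{itemize}
\item[(i)] $-\Lap w_i=g_i(w)$ and $\pa_tw_i>0$ in the collar, and $w_i=0$ on $\pa\Om$;
\item[(ii)] $w$ is an embedding of $\{0<t\le\delta\}$;
\item[(iii)] $\pa_jg_1>0$ for $j\ne1$, in a cube $(0,\delta']^n$ containing $w(\{0<t\le\delta\})$.
\end{itemize}
If $\Om\in\cO$, we can also have $H(Dw_i)=1$ on $\pa\Om$ for all $i$.
\end{prop}

We first work with formal power series in the normal variable, with coefficients in $C^\infty(\pa\Om)$. The boundary is noncharacteristic. So a system $-\Lap w_i=G_i(w)$, with $w_i=0$ and $H(Dw_i)>0$ prescribed on $\pa\Om$, has a unique formal solution which increases inwards. Changing the right-hand sides at order $k$ changes the solution only at order $k+2$.

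Let $t$ be the formal solution of $\Lap t=0$ with $t=0$ and $H(Dt)=1$ on $\pa\Om$. By Borel's lemma we may regard it as a smooth function. We use coordinates $(t,\sigma)$ with $\sigma$ constant along the integral curves of $\nabla H(Dt)$, so that $\nabla H(Dt)=H(Dt)\,\pa_t$. The equation of $t$ gives $(p-1)\pa_tH(Dt)=\MC$ at $t=0$. Together with \eqref{lin}, it also gives
\begin{equation}\label{Lt}
\cL_t=A\,\pa_t^2+\Lambda_t,\qquad A=(p-1)H^p(Dt)=(p-1)+p\,\MC\,t+O(t^2).
\end{equation}
Here $\Lambda_tz=\diver(H^{p-1}(Dt)\nabla^2H(Dt)Dz)$ contains only derivatives in $\sigma$. Since $Dt=\nu/H(\nu)$ on $\pa\Om$, we have $\Lambda_0=\Lambda$.

A \emph{chain} is a finite family of formal series $w_1=t,w_2,\dots,w_n$, with the same Cauchy data as $t$, such that each $-\Lap w_i$ is a polynomial in $w_1,\dots,w_{i-1}$ with nonnegative coefficients. Two chains can be merged into one. Let $\cR$ be the set of $\varphi\in C^\infty(\pa\Om)[[t]]$ with the following property: for every $k$ there are a chain $w$, a real polynomial $P$ and an integer $d\geq0$ such that
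\begin{equation}\label{defR}
P(w)=t^d\big(\varphi+O(t^k)\big).
\end{equation}
Then $\cR$ is a real algebra containing $1$ and $t$. It contains $\varphi$ if it contains $t\varphi$, or if $\varphi\in\cR+O(t^k)$ for every $k$.

\begin{lemma}\label{lem_ring}
$\Lambda^j\MC\in\cR$ for every $j\ge0$.
\end{lemma}

\begin{proof}
Let $\varphi\in\cR$, fix $k$, and take $w,P,d$ as in \eqref{defR}. Write $P=P^+-P^-$, where $P^\pm$ have nonnegative coefficients. For an integer $l\ge2d+k$, extend the chain by the solutions of $-\Lap w^\pm=t^{l-d}P^\pm(w)$. Then $w^\pm-t=O(t^{l-d+2})$, so
\[
\cL_t(w^--w^+)=t^{l-d}P(w)+O(t^{2(l-d)+1})=t^l\big(\varphi+O(t^k)\big).
\]
Let $\cE=t\pa_t$ and $s=l+\frac32$. By \eqref{Lt}, $w^--w^+=t^{l+2}(Z_s+O(t^k))$, where $Z_s$ is the unique formal solution of
\begin{equation}\label{Zs}
\big((s+\cE)^2-\tfrac14\big)Z_s=A^{-1}\varphi-t^2A^{-1}\Lambda_tZ_s .
\end{equation}
Hence $Z_s\in\cR+O(t^k)$ for infinitely many $s$.

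Solving \eqref{Zs} term by term, we see that modulo $t^k$ the series $Z_s$ is a finite sum $\sum_\alpha R_\alpha(s)\varphi_\alpha$, where the $R_\alpha$ are linearly independent rational functions and the $\varphi_\alpha$ do not depend on $s$. The $R_\alpha$ remain independent on any infinite set, so each $\varphi_\alpha$ lies in $\cR+O(t^k)$. The same is then true of every coefficient in the expansion of $Z_s$ in powers of $1/s$. As $k$ is arbitrary, these coefficients belong to $\cR$. By \eqref{Zs}, with $\tilde\varphi=A^{-1}\varphi$, those of $s^{-2}$, $s^{-3}$ and $s^{-4}$ are
\[
\tilde\varphi,\qquad-2\cE\tilde\varphi,\qquad\big(3\cE^2+\tfrac14\big)\tilde\varphi-t^2A^{-1}\Lambda_t\tilde\varphi .
\]
Taking $\varphi=1$ we get $A^{-1}\in\cR$. Its term of order zero is a nonzero constant, so $A\in\cR$ by the geometric series. Thus $\tilde\varphi$ ranges over all of $\cR$. The second coefficient shows that $\cE\cR\subset\cR$, and then the third shows that $\Lambda_t\cR\subset\cR$.

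Modulo any power of $t$, a polynomial in $\cE$ isolates any single term of a series. So $\cR$ contains all the Taylor coefficients of its elements. Therefore $\MC\in\cR$, by \eqref{Lt}, and $\cR\cap C^\infty(\pa\Om)$ is invariant under $\Lambda$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_collar}]
We start from a formal solution of a system $-\Lap w_i=G_i(w)$, where the $G_i$ are polynomials with nonnegative coefficients, and from a polynomial map $P$ such that
\begin{equation}\label{lead}
P(w)=w_1^d\big(I(\sigma)+O(w_1)\big),\qquad I\text{ an embedding of }\pa\Om .
\end{equation}
If $\Om\in\cO$, Lemma \ref{lem_ring} provides a chain with this property, with $I$ as in \eqref{def_O}. For a general $\Om$ we take $G=0$, $H(Dw_1)=1$ and $H(Dw_{1+j})=c+x_j$ for $j=1,\dots,N$, with $c$ large; then \eqref{lead} holds with $P(w)=(w_2,\dots,w_{N+1})$ and $d=1$.

Add $s_1^{d+1}(s_1+\dots+s_n)$ to every $G_i(s)$. The formal solution of the new system, with the same Cauchy data, still satisfies \eqref{lead}. By Borel's lemma we realize it by smooth functions $w_i$, and from now on $t$ denotes $w_1$. The errors $R_i=-\Lap w_i-G_i(w)$ vanish to infinite order on $\pa\Om$. It remains to absorb them into the nonlinearity.

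By \eqref{lead}, the map $\Xi=(t,t^{-d}P(w))$ is a smooth embedding of a thin closed collar. This gives (ii). Let $\pi$ be a smooth map with values in $\pa\Om$, defined near the image of $\Xi$, such that $\pi(\Xi(t,\sigma))=\sigma$. Multiplying $R_i(t,\pi(t,y))$ by a cutoff, we obtain a smooth compactly supported function $\tilde R_i(t,y)$, vanishing to infinite order on $\{t=0\}$, such that $R_i=\tilde R_i\circ\Xi$ in a thinner collar. Then
\[
\varrho_i(s)=\tilde R_i\big(s_1,s_1^{-d}P(s)\big)
\]
is smooth on $[0,\infty)^n$, vanishes to infinite order on $\{s_1=0\}$, and satisfies $\varrho_i(w)=R_i$. In a small cube $[0,2\delta']^n$ we therefore have
\[
\pa_j(G_i+\varrho_i)\ge s_1^{d+1}-|\pa_j\varrho_i|\ge\tfrac12s_1^{d+1}.
\]
Let $\eta:[0,\infty)\to[0,2\delta']$ be smooth, nondecreasing, and equal to the identity on $[0,\delta']$. Set $g_i(s)=(G_i+\varrho_i)(\eta(s_1),\dots,\eta(s_n))$. Then $g$ is cooperative, and (i) and (iii) hold if the collar is thin enough.
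\end{proof}

\subsection{Proof of Theorems \ref{thm_serrin} and \ref{thm_gnn}}
The two theorems come from one construction. Let $\phi$ and $E$ be as in Theorem \ref{thm_gnn}; for Theorem \ref{thm_serrin} take $F=1$ and any $E$. Let $w$ be given by Proposition \ref{prop_collar}. We shrink the collar so that it does not meet $E$, and so that $\phi$ is smooth in it with $\pa_t\phi>0$. Choose first $\lambda_0>0$ and then $t_0>0$ so that, for all $i$,
\begin{equation}\label{levels}
w_i>2\lambda_0\ \text{ on }\{t=\delta/2\},\qquad w_i<\lambda_0/2\ \text{ on }\{t\le2t_0\}.
\end{equation}
We shall build a family in which every member is driven at every level. We repeatedly use one remark: if a member $u$ coincides with $t$ on $\{u<\lambda\}$, then it is driven at all levels below $\lambda$, because $-\Lap u=g_1(u,w_2,\dots,w_n)$ there.

\smallskip
\noindent\emph{Enlarging and extending the collar solution.}
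Let $\zeta_0(t)$ be smooth, with $\zeta_0=0$ for $t\le t_0/4$ and $\zeta_0=1$ for $t\ge t_0/2$. We add to $w$ the $2N$ functions
\begin{equation}\label{tilt}
t\pm\ep\,\zeta_0(t)\,x_j,\qquad j=1,\dots,N .
\end{equation}
For small $\ep>0$ they have positive $t$-derivative and satisfy \eqref{levels}. By (ii) and (iii) of Proposition \ref{prop_collar}, the triple $(t,(w_2,\dots,w_n),-\Lap t)$ is admissible on $K_1=\{t_0/8\le t\le\delta/2\}$. By Lemma \ref{lem_ext}(i), it remains so when $t$ is replaced by any of the functions \eqref{tilt}, provided $\ep$ is small. We fix such an $\ep$, and still call $w$ the enlarged family.

Next, extend each $w_i$ to $\overline\Om$ as
\[
(1-\zeta_1(t))\,w_i+\zeta_1(t)\,(c+\phi).
\]
Here $\zeta_1$ is nondecreasing, equal to $0$ for $t\le2\delta/3$ and to $1$ near $t=\delta$ and outside the collar, and $c>\max_i\max w_i$. We keep the name $w_i$. Since $\pa_tw_i>0$ in the collar and $-\Lap w_i=F$ outside it, $\Lap w_i$ is smooth in $\overline\Om$. By \eqref{levels}, $\{w_i<2\lambda_0\}\subset\{t<\delta/2\}$. Hence \emph{each $w_i$ is driven at all levels in $[0,\lambda_0]$}. For the original components this is Proposition \ref{prop_collar}(i). For the functions \eqref{tilt} it follows from the remark at levels below $t_0/4$, and from Lemma \ref{lem_ext}(ii) on $K_1$ at the other levels.

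In $\{t_0/2\le t\le2t_0\}$, the functions \eqref{tilt} ensure that $w(x)\le w(x')$ implies $t(x')-t(x)\ge\ep\max_j|x_j'-x_j|$, and similarly for derivatives. So there is $\ep'\in(0,t_0/8)$ with the following property.
\begin{itemize}
\item[$(*)$] On a graph $\{t=c'+\varphi(\sigma)\}$ with $\frac58t_0\le c'\le t_0$ and $\|\varphi\|_{C^1}<\ep'$, no two distinct points satisfy $w(x)\le w(x')$, and no tangent vector $e\ne0$ satisfies $Dw\,e\ge0$.
\end{itemize}

\smallskip
\noindent\emph{Attaching a cluster to the boundary.}
Let $\Om'=\Om\setminus\{t\le t_0\}$ and $K=\Om\setminus\{t<2t_0\}$. Fix $a\in K$ and apply Proposition \ref{prop_cluster} in $\Om'$. Take the $h_i$ so small that each $\pa\Om'+h_i$ is a graph $\{t=t_0+\varphi\}$ with $\|\varphi\|_{C^1}<\ep'$. For a small $s_0\in(0,t_0/16)$, the level sets $\{v_i=s\}$ with $0\le s\le2s_0$ are then graphs
\[
t=t_0+\varphi_i(s,\sigma),\qquad\pa_s\varphi_i>0,\quad\|\varphi_i(s,\cdot)\|_{C^1}<\ep' .
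\]
We also take $s_0$ so small that $U_0(\rho_0)>2s_0$, and that $v_j>2s_0$ on $\{v_i\in\operatorname{supp}\omega\}$ for all $i,j$.

Let $t_1=\frac34t_0$. Define $\hat v_i=t$ on $\{t\le t_1\}$ and $\hat v_i=t_1+v_i$ on $\{v_i\ge s_0\}$. In between, for $0\le s\le s_0$, let $\hat v_i=t_1+s$ on the graph
\[
t=(1-\zeta_2(s))(t_1+s)+\zeta_2(s)\big(t_0+\varphi_i(s,\sigma)\big),
\]
where $\zeta_2$ is nondecreasing, equal to $0$ near $0$ and to $1$ near $s_0$. The right-hand side has positive $s$-derivative. So $\hat v_i\in C^1(\overline\Om)$ is well defined and positive in $\Om$, and it is smooth without critical points on $\{\hat v_i\le t_1+2s_0\}$.

In the family $(w,\hat v)$, \emph{each $\hat v_i$ is driven at every level}. Below $t_1$ this follows from the remark. Above $t_1+s_0$ it follows from Proposition \ref{prop_cluster}(ii), since $v_j=\hat v_j-t_1$ wherever $\omega(v_i)\ne0$. For the remaining levels, all level sets of $\hat v_i$ in $\{t_1-s_0\le\hat v_i\le t_1+2s_0\}$ are graphs as in $(*)$. So the triple $(\hat v_i,w,-\Lap\hat v_i)$ is admissible on this set, because (a) and (b) are void, and Lemma \ref{lem_ext}(ii) applies.

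\smallskip
\noindent\emph{Removing the order relations in the interior.}
By Proposition \ref{prop_cluster}(iii) there is a smooth nondecreasing $\eta$ such that
\[
Y_i:=\eta(\hat v_i)=\Psi\big(H_0(x-a-h_i)\big)\qquad\text{in }\Om,
\]
where $\Psi$ is smooth, nonincreasing, constant near $0$ and on $[\rho_0,\infty)$, and $\Psi'(H_0(h_i))<0$ for all $i$. In particular $Y_i$ is smooth. For $x$ in a neighbourhood $N_a$ of $a$ we have $\Psi'(H_0(x-a-h_i))<0$, and the convex hull of the vectors $DH_0(x-a-h_i)$ contains $0$ in its interior.

Let $x\in N_a$ and $x'\in\Om$ satisfy $Y(x)\le Y(x')$. Then $H_0(x'-a-h_i)\le H_0(x-a-h_i)$ for all $i$. By convexity,
\[
\langle DH_0(x-a-h_i);x'-x\rangle\le0\qquad\text{for all }i,
\]
and so $x'=x$. In the same way, $DY(x)e\ge0$ implies $e=0$.

Cover $K$ by finitely many neighbourhoods $N_a$. Let $u$ be the family formed by $w$ and by the corresponding clusters $\hat v$, and let $Y$ collect all the corresponding functions $Y_i$. For any smooth $Q$, the triple $(0,Y,Q)$ is admissible on $K$, again because (a) and (b) are void. We take $Q=-\Lap w_i$. By Lemma \ref{lem_ext}(ii), on $K$ it is a smooth nondecreasing function of $Y$, hence of the components $\hat v$. Since $\{w_i>\lambda_0/2\}\subset K$ by \eqref{levels}, \emph{each $w_i$ is driven at all levels $\lambda\ge\lambda_0$}.

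\smallskip
\noindent\emph{Conclusion.}
By Lemma \ref{lem_levels}, $u$ solves \eqref{sys} for a cooperative $f$. On $E$ we have $u_1=w_1=c+\phi$, which proves Theorem \ref{thm_gnn}. Near $\pa\Om$, each component of $u$ coincides with a component of the collar solution. So \eqref{neu} can be achieved if $\Om\in\cO$. Together with Proposition \ref{prop_gen} below, this proves Theorem \ref{thm_serrin}. \qed

\appendix

\section{The set $\cO$ is open and dense}\label{app_gen}

\begin{prop}\label{prop_gen}
For every $H\in\cI$, condition \eqref{def_O} is open and dense among smooth bounded domains.
\end{prop}

\begin{proof}
Embeddings of a compact manifold are stable under $C^1$ small perturbations, so $\cO$ is open. Fix a smooth bounded $\Om$, and describe nearby boundaries as normal graphs of functions $\varphi\in C^\infty(\pa\Om)$. In local coordinates, $I_j=\Lambda^j\MC$ is a smooth function of the $(2j+2)$-jet of $\varphi$. It is affine in the derivatives of top order, and its symbol $\varpi_j(\varsigma)$ is a product of definite quadratic forms. The derivatives $\pa_lI_j$, $l=1,\dots,N-1$, have order $2j+3$, and their symbols $\varsigma_l\varpi_j(\varsigma)$ are linearly independent. The orders of $I_0,dI_0,I_1,dI_1,\dots$ are strictly increasing. Hence the map which sends the $(4N-1)$-jet of $\varphi$ at a point to $(I,dI)$ is a submersion.

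It follows that the jets for which $dI$ is not injective form a finite union of submanifolds of codimension at least $(2N-1)-(N-1)+1>\dim\pa\Om$. The pairs of jets at distinct points with the same value of $I$ form a submanifold of codimension $2N-1>2\dim\pa\Om$. By the jet and multijet transversality theorems \cite[Chapter II, \S4]{GG}, a residual set of small $\varphi$ avoids both sets. For these $\varphi$, the map $I$ is an embedding.
\end{proof}

\section{Norms with a reflection}\label{app_planes}

\begin{proof}[Proof of Theorem \ref{thm_planes}]
This is the argument of \cite{Se,Tr}, with the maximum principle in sets of small measure as in \cite{BN}. After a linear change of variables, $H(-\xi_1,\xi')=H(\xi_1,\xi')$. By \eqref{neu}, $u$ is smooth near $\pa\Om$. Let $x^\lambda=(2\lambda-x_1,x')$ and $\Om_\lambda=\Om\cap\{x_1>\lambda\}$. Decrease $\lambda$ from $\sup_\Om x_1$ to the first value $\lambda_*$ at which either the reflection of $\Om_\lambda$ touches $\pa\Om$ outside $\{x_1=\lambda\}$, or $\{x_1=\lambda\}$ is orthogonal to $\pa\Om$ at some point.

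For $\lambda\ge\lambda_*$, the functions $z_i(x)=u_i(x^\lambda)-u_i(x)$ are nonnegative on $\pa\Om_\lambda$. Since $H\nabla H$ is Lipschitz and strongly monotone, they solve
\[
-\diver(A_iDz_i)=\sum_jc_{ij}z_j\quad\text{in }\Om_\lambda,
\]
with $A_i$ bounded and uniformly elliptic, $c_{ij}$ bounded, and $c_{ij}\ge0$ for $j\ne i$. Testing with the negative parts and using Poincar\'e's inequality, we find that $z\ge0$ as soon as $\bigcup_i\{z_i<0\}$ has small measure. If $z\ge0$, then by the strong maximum principle each $z_i$ is positive or identically zero in each component of $\Om_\lambda$. For $\lambda>\lambda_*$ it is positive, because it is positive on $\pa\Om\cap\{x_1>\lambda\}$. By continuity in $\lambda$, we get $z\ge0$ for $\lambda=\lambda_*$.

We claim that, for $\lambda=\lambda_*$, $z_1$ vanishes in a component of $\Om_\lambda$. In the case of touching, \eqref{neu} gives $z_1=|Dz_1|=0$ at a point of $\pa\Om\cap\{x_1>\lambda\}$, and the claim follows from Hopf's lemma.

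In the case of orthogonality at a point $P$, we have $\pa_1u_1\le0$ on $\pa\Om\cap\{x_1=\lambda\}$, with equality at $P$. So the derivatives of $\pa_1u_1$ along this set vanish at $P$. Differentiating \eqref{neu} in the tangent direction $e_1$ gives $\langle\nabla H(Du_1);D\pa_1u_1\rangle=0$ at $P$. The vector $\nabla H(Du_1(P))$ is transversal to $\pa\Om$ and has zero first component. Hence $\pa_{1j}u_1(P)=0$ for all $j\ne1$, and $z_1$ vanishes at $P$ together with its first and second derivatives. Near $P$ the matrix $A_1$ is smooth, and by symmetry its entries $(1,j)$, $j\ne1$, vanish on $\{x_1=\lambda\}$. The claim then follows from Serrin's corner lemma (\cite[Lemma 2]{Se}, \cite[Lemma S]{GNN}).

Since $u_1>0$ in $\Om$, the reflection maps the part of the boundary of that component which lies in $\{x_1>\lambda_*\}$ into $\pa\Om$. As $\Om$ is connected, it is symmetric about $\{x_1=\lambda_*\}$.
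\end{proof}

\end{document}
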